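\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\nul}{nullity}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[The index bounds for min-max spheres]{A short proof of the index bounds for min-max minimal spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ketover and Liokumovich showed that the Simon--Smith width of a bumpy three-sphere is attained by a union of minimal two-spheres of total Morse index one. We give a short proof of their theorem, including its version for arbitrary metrics. A perturbation of the metric reduces the theorem to an interpolation result with a quadratic error, which we prove by elementary means.
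\end{abstract}

\maketitle

\section{Introduction}

Simon and Smith \cite{Sm} found an embedded minimal two-sphere in every Riemannian three-sphere by applying min-max methods to one-parameter families of spheres. A critical point found with one parameter should have Morse index one. The obstacle to proving this is multiplicity. A strictly stable sphere counted twice is not a local minimum of area, because its two sheets can be joined by a neck which is then opened. One has to show that such an object is not a mountain pass either.

Marques and Neves \cite{MN1} solved this problem in the Almgren--Pitts setting, where the topology of the surfaces may change. For sweepouts by spheres it was solved by Ketover and Liokumovich \cite{KL}. The purpose of this paper is to give a simpler proof of the latter result.

We begin with the definitions. Let $M$ be the three-sphere with a smooth metric $g$, and write $|\Si|$ for area. A \emph{sweepout} is a family $\{\Si_t\}_{t\in[0,1]}$ of closed sets, continuous in area and in the Hausdorff topology, such that
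\begin{enumerate}
\item $\Si_0$ and $\Si_1$ are points;
\item $\Si_t=\partial\Om_t$ for $0<t<1$, where $\Om_t$ is a smooth family of embedded closed three-balls;
\item $\vol(\Om_t)$ tends to $0$ as $t\to0$ and to $\vol(M)$ as $t\to1$.
\end{enumerate}
The last condition says that the associated loop of mod $2$ cycles is not contractible. The \emph{width} is
\[
W(g)=\inf_{\{\Si_t\}}\ \max_t|\Si_t|>0.
\]
It is continuous in $g$, because nearby metrics measure all areas alike up to a factor close to $1$. A \emph{min-max limit} is a varifold limit of slices $\Si^j_{t_j}$ of sweepouts $\{\Si^j_t\}$ for which both $|\Si^j_{t_j}|$ and $\max_t|\Si^j_t|$ tend to $W(g)$.

By a \emph{configuration} we mean a varifold $V=\sum_{i=1}^k n_i\Gamma_i$, where the $n_i$ are positive integers and the $\Gamma_i$ are pairwise disjoint embedded minimal two-spheres. Its mass is $\sum n_i|\Gamma_i|$. Its index and nullity are counted without multiplicity:
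\[
\ind(V)=\sum_{i=1}^k\ind(\Gamma_i),\qquad \nul(V)=\sum_{i=1}^k\nul(\Gamma_i).
\]
A metric is \emph{bumpy} if all its closed immersed minimal surfaces have nullity zero. Like \cite{KL}, we start from two known results.

\begin{thm}[Simon--Smith \cite{Sm}; see \cite{CD,DP,K}]\label{ss}
For every metric on $M$, some min-max limit is a configuration.
\end{thm}

\begin{thm}[Marques--Neves {\cite[\S1.2--1.3]{MN1}}; see \cite{F}]\label{upper}
If $g$ is bumpy, there is a configuration of mass $W(g)$ and index at most one.
\end{thm}

We prove the following, which is the main theorem of \cite{KL}.

\begin{thm}[Index bounds]\label{main}
For every metric on $M$, some min-max limit is a configuration $V$ with
\[
\ind(V)\le 1\le\ind(V)+\nul(V).
\]
In particular, if the metric is bumpy then $\ind(V)=1$, and $M$ contains an embedded minimal two-sphere of index one.
\end{thm}

The proof in \cite{KL} isotopes a surface lying near a stable configuration into a standard position, with an arbitrarily small increase in area. The surface is stacked into sheets one cell at a time. The nested necks between the sheets are gathered into cables, which are slid along the surface and unknotted. The part of the surface far from the configuration is controlled by the regularity theory for constrained minimizers. A deformation theorem in the space of varifolds then gives the index bound. Related results are due to Song \cite{So}, and the subsequent work of Ketover, Liokumovich and Song \cite{KLS} also proceeds by stacking sheets and opening necks. The multiplicity one theorem of Wang and Zhou \cite{WZ} does not remove the difficulty, since it concerns unstable components. The lower index bound that Li and Wang \cite{LW} derive from it assumes positive Ricci curvature.

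Our proof replaces these constructions with three observations.
\begin{enumerate}
\item All ways of tubing disjoint spheres into a single sphere give the same result, up to an isotopy that barely increases area. This follows by induction on the number of spheres. We may therefore cut necks and forget them.
\item Near a stable sphere, a single isotopy straightens the whole surface. One finds a point over which the surface has the fewest sheets, and expands a small disk around it.
\item If the width is attained by a stable configuration in a generic metric, it does not change when the metric is slightly enlarged away from the configuration. Hence in a suitable sweepout, a slice with area $m$ away from the configuration lies below the width by an amount of order $m$. We can then afford surgeries that cost $O(m^2)$.
\end{enumerate}
Besides Theorems \ref{ss} and \ref{upper} and classical facts, we use only a standard compactness theorem and a standard genericity statement. Both are recalled in Section \ref{sec:index}.

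\begin{rmk}
Several ingredients are borrowed. The plan of interpolating near a stable surface and the use of the light bulb trick for that purpose come from \cite{KL}. The squeezing map is from \cite{MN1}. Surgery along small disks is used as in \cite{MSY}, and rescaling of isotopies as in \cite{CD}. Irie, Marques and Neves \cite{IMN} exploited perturbations of the metric that leave widths unchanged, for a different purpose. We do not treat the results of \cite{KL,KLS} on Heegaard surfaces of positive genus.
\end{rmk}

Section \ref{sec:interp} states the Interpolation Theorem. Section \ref{sec:tubes} shows that surgeries may be used in its proof, and Section \ref{sec:deform} proves it. Section \ref{sec:index} deduces Theorem \ref{main}.

\section{Interpolation}\label{sec:interp}

Let $S\subset M$ be a finite disjoint union of strictly stable embedded minimal spheres.

\subsection{The squeezing map}
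Given product coordinates $(x,z)$ near $S=S\times\{0\}$, we write
\[
N_r=S\times(-r,r),\qquad P_\tau(x,z)=(x,\tau z).
\]
For a closed surface $\Si$ in this neighborhood, let $n_\Si(x)$ be the number of points of $\Si$ over $x\in S$. The \emph{projected area} of $\Si$ is $A(\Si)=\int_S n_\Si$. The next lemma is essentially \cite[Proposition 5.7]{MN1}.

\begin{lemma}[Squeezing]\label{squeeze}
There are $h>0$ and product coordinates $S\times(-2h,2h)$ near $S$ with the following properties.
\begin{enumerate}
\item Every closed connected minimal surface in $N_h$ is a component of $S$.
\item For every closed surface $\Si\subset N_h$, the area $|P_\tau\Si|$ is nondecreasing in $\tau\in(0,1]$ and tends to $A(\Si)$ as $\tau\to0$. The convergence is uniform along any isotopy of $\Si$ in $N_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
On each component of $S$ choose a unit normal $\nu$, and let $u>0$ be a first eigenfunction of the stability operator, with eigenvalue $\mu>0$. Define a function $z$ near $S$ by $z(\exp_x(cu(x)\nu(x)))=c$. Its level sets have mean curvature
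\[
H=\operatorname{div}\frac{\nabla z}{|\nabla z|}=\mu uz+O(z^2),
\]
which has the sign of $z$ when $|z|$ is small. The maximum principle, applied where $|z|$ is largest, gives (1).

Take $x$ constant along the gradient lines of $z$, so that $g=g_z+\phi^2dz^2$ with $g_z$ a metric on $S$. Write a unit $2$-vector at $(x,z)$ as $\xi+w\wedge\partial_z$, with $\xi\in\Lambda^2T_xS$ and $w\in T_xS$. Its image under $P_\tau$ has squared norm
\[
|\xi|^2_{g_{\tau z}}+\tau^2\phi(x,\tau z)^2|w|^2_{g_{\tau z}}.
\]
The first term is nondecreasing in $\tau$, because $\partial_z|\xi|_{g_z}=\phi H|\xi|_{g_z}$. So is the second when $h$ is small, because $\tau\partial_\tau$ multiplies it by $2+O(h)$. As $\tau\to0$ the norm tends uniformly to $|\xi|_{g_0}$, the Jacobian of the projection to $S$. The area formula gives (2).
\end{proof}

\subsection{The Interpolation Theorem}
Fix $h$ as in Lemma \ref{squeeze}.

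\begin{thm}[Interpolation]\label{interp}
There are $C,m_0>0$, depending only on $g$, $S$ and $h$, with the following property. Let $0<m\le m_0$, and let $\{\Om_t\}_{t\in[a,b]}$ be an isotopy of balls with
\[
|\partial\Om_t\setminus N_{h/2}|\le m\quad\text{for all }t.
\]
Then $\Om_a$ is isotopic to $\Om_b$ through balls whose boundaries have area less than
\[
\max\{|\partial\Om_a|,|\partial\Om_b|\}+Cm^2.
\]
\end{thm}

To prove this we will reduce $\Om_a$ and $\Om_b$, by isotopies and surgeries, to the same region bounded by components of $S$. The next section explains why this is enough.

\section{Tubes and surgeries}\label{sec:tubes}

A \emph{domain} is a compact three-dimensional submanifold $\Om\subset M$ all of whose boundary components are spheres. It need not be connected, and $\emptyset$ and $M$ are allowed. When we modify $\partial\Om$ inside a ball, the new domain is the one that agrees with $\Om$ outside that ball. Corners are always rounded, at an arbitrarily small cost in area. By Alexander's theorem \cite[Theorem 1.1]{H}, a smooth sphere in $M$ bounds a ball on each side. Consequently the region between two disjoint spheres is diffeomorphic to $\mathbb S^2\times[0,1]$.

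Fix $\lambda>0$. A domain is \emph{admissible} if $|\partial\Om|<\lambda$, and an isotopy is admissible if it passes only through admissible domains.

\subsection{Attaching tubes}
A \emph{joining arc} for $\Om$ is an embedded arc $\alpha$ that runs between two different components of $\partial\Om$, is transverse to them, and is otherwise disjoint from $\partial\Om$. Thicken $\alpha$ to a cylinder $D\times[0,1]$ meeting $\partial\Om$ in $D\times\{0,1\}$, where $D$ is the unit disk. Replace the two disks $\eps D\times\{0,1\}$ by the tube $\partial(\eps D)\times[0,1]$. The result bounds a domain $\Om\#\alpha$ with one boundary component fewer.

The area added is $O(\eps)$, uniformly over compact families of domains and thickened arcs. So if $\Om$ is admissible and $\eps$ is small, then $\Om\#\alpha$ is admissible. By uniqueness of tubular neighborhoods, its admissible isotopy class depends neither on the small number $\eps$ nor on the thickening. This class is also unchanged by any isotopy of the pair $(\Om,\alpha)$ along which $\Om$ is admissible.

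We need the classical \emph{light bulb trick} \cite{R}: any two properly embedded arcs joining the boundary spheres of $\mathbb S^2\times[0,1]$ are isotopic through such arcs. Indeed, the arcs are homotopic, so they differ by isotopies and crossing changes. To realize a crossing change by an isotopy, push a finger of the later strand back along the earlier strand until it is near $\mathbb S^2\times\{0\}$, and pass it around that sphere.

\begin{prop}[Uniqueness of tubing]\label{class}
One can assign to each admissible domain $\Om$ an admissible isotopy class of balls $[\Om]$ so that:
\begin{enumerate}
\item if $\Om$ is a ball, then $[\Om]$ is its own class;
\item $[\Om]$ is unchanged by admissible isotopies of $\Om$;
\item $[\Om\#\alpha]=[\Om]$ for every joining arc $\alpha$;
\item $[\emptyset]$ is the class of small round balls, and $[M]$ is the class of their exteriors.
\end{enumerate}
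\end{prop}

\begin{proof}
We use induction on the number $k$ of boundary components. For $k\le1$, take (1) and (4) as the definition.

For $k\ge2$, call two components adjacent if a joining arc connects them. The resulting graph is connected, since $M$ is. Choose a joining arc $\alpha$ and put $[\Om]=[\Om\#\alpha]$. We must show that any other joining arc $\beta$ gives the same class. This will prove (3), and (2) follows by carrying $\alpha$ along an ambient isotopy.

If $k=2$, both arcs lie in the region between the two spheres, and the light bulb trick applies. Let $k\ge3$, and suppose first that $\alpha$ and $\beta$ connect different pairs of components. After a perturbation they are disjoint. Each is then still a joining arc once a thin tube is attached along the other. By induction,
\[
[\Om\#\alpha]=[\Om\#\alpha\#\beta]=[\Om\#\beta].
\]
If $\alpha$ and $\beta$ connect the same pair, compare both with an arc connecting a different pair. Such an arc exists because a connected graph with at least three vertices has at least two edges.
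\end{proof}

\subsection{Cutting and discarding}
Fix $r_0>0$ so that, on every geodesic ball of radius at most $r_0$, normal coordinates are $2$-bi-Lipschitz and radial contraction does not increase lengths. Geodesic balls are taken to be open.

\begin{lemma}\label{moves}
The class of an admissible domain $\Om$ is unchanged by each of the following operations.
\begin{enumerate}
\item Surgery in a sufficiently thin neighborhood of an embedded disk $D$, provided that $D$ meets $\partial\Om$ transversally, $D\cap\partial\Om=\partial D$, and $|\partial\Om|+2|D|<\lambda$.
\item Deletion of all components of $\partial\Om$ in a geodesic ball $B$ of radius at most $r_0$, provided that $\partial B\cap\partial\Om=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The surgery replaces an annulus $\partial D\times[-\sigma,\sigma]\subset\partial\Om$ by the disks $D\times\{\pm\sigma\}$. It splits one sphere into two. Hence it produces a domain $\Om'$, for which the axis $\alpha$ of $D\times[-\sigma,\sigma]$ is a joining arc. Widening the tube around $\alpha$ until $\eps=1$ is an isotopy from $\Om'\#\alpha$ to $\Om$. Its areas are at most $|\partial\Om|+2|D|+O(\sigma)$, so it is admissible for small $\sigma$.

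(2) Let $F$ be an innermost component in $B$. By Alexander's theorem, $F$ can be isotoped to a round sphere within the ball that it bounds in $B$. First contract all the components in $B$ radially by a factor $\tau$, which does not increase area. Then perform the contracted copy of this isotopy. The moving sphere has area $O(\tau^2)$, so the isotopy is admissible for small $\tau$.

We may thus assume that $F$ is round and as small as we like. If $F=\partial\Om$, we are done by Proposition \ref{class}(4). Otherwise move $F$ next to another component, attach it by a short tube, and flatten the resulting bump. This deletes $F$ at an arbitrarily small cost in area. Repeat with the remaining components in $B$.
\end{proof}

\begin{lemma}[Clearing a ball]\label{clear}
There is $C_0=C_0(g)$ with the following property. Let $B$ be a geodesic ball of radius at most $r_0$. Suppose that the boundary of a domain $\Om$ meets $\partial B$ transversally in curves of total length $\ell$, and that
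\begin{equation}\label{room}
|\partial\Om|+C_0\ell^2<\lambda.
\end{equation}
\begin{enumerate}
\item There is a domain $\Om^B$ with
\[
\partial\Om^B\cap\overline B=\emptyset,\qquad |\partial\Om^B|\le|\partial\Om|+C_0\ell^2,\qquad [\Om^B]=[\Om].
\]
It agrees with $\Om$ outside any prescribed neighborhood of $\overline B$, and each point of $\partial\Om^B$ is within distance $C_0\ell$ of $\partial\Om$.
\item If a domain $\Om'$ agrees with $\Om$ outside a compact subset of $B$ and also satisfies \eqref{room}, then $[\Om']=[\Om]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each intersection curve, of length $\ell_j$ say, bounds a disk $D_j\subset\partial B$ with at most half the area of $\partial B$. Any two of these disks are disjoint or nested. Since $\partial B$ is uniformly bi-Lipschitz to a round sphere, $D_j$ has diameter $O(\ell_j)$ and area $O(\ell_j^2)$. In particular $\sum|D_j|=O(\ell^2)$.

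Perform surgery along the disks, innermost first. The surface is then disjoint from $\partial B$. Delete its components in $B$ to obtain $\Om^B$. If $C_0$ is large enough, Lemma \ref{moves} applies at every step, and (1) follows.

For (2), note that the surgeries can be confined to a neighborhood of $\partial B$ in which $\Om$ and $\Om'$ agree. The same surgeries therefore take both domains to the same $\Om^B$.
\end{proof}

\section{Deformation near stable spheres}\label{sec:deform}

We return to the setting of Section \ref{sec:interp}. The constants below do not depend on $\lambda$.

\subsection{Clearing the complement of the neighborhood}
Let $R$ range over the components of $M\setminus N_h$, and let $v$ be the least of their volumes. By the relative isoperimetric inequality there is $m_1>0$ such that any domain with
\begin{equation}\label{thin}
|\partial\Om\setminus N_{h/2}|\le m_1
\end{equation}
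fills either less than one third or more than two thirds of each $R$. The \emph{type} of $\Om$ is the set of those $R$ for which the second alternative holds.

Among domains satisfying \eqref{thin}, the type is unchanged by modifications in a set of volume less than $v/3$. In particular it is constant along isotopies through such domains. A domain bounded by components of $S$ is determined by its type.

\begin{lemma}\label{hair}
There are $C_1,m_0>0$, with $m_0\le m_1$, such that the following holds. Suppose that a domain $\Om$ satisfies
\[
|\partial\Om\setminus N_{h/2}|\le m\le m_0,\qquad |\partial\Om|+C_1m^2<\lambda.
\]
Then there is an admissible domain of the same class and the same type whose boundary lies in $N_h$.
\end{lemma}

\begin{proof}
Choose $r>0$ so that $4r<\min\{r_0,\dist(N_{h/2},M\setminus N_h)\}$ and all balls of radius $4r$ have volume less than $v/3$. Cover $M\setminus N_h$ by balls $B_r(x_1),\dots,B_r(x_J)$ with centers outside $N_h$. Put $C_1=4JC_0/r^2$, and choose $m_0$ so that
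\[
2m_0\le m_1,\qquad C_1m_0\le1,\qquad 2JC_0m_0<r^2.
\]

We modify the domain in $J$ steps. Step $j$ takes place in $B_{4r}(x_j)$, which misses $N_{h/2}$, and adds at most $C_1m^2/J$ to the area. Thus the area outside $N_{h/2}$ stays at most $2m$, and the type never changes.

At step $j$, the coarea formula and Sard's theorem give $\rho\in(2r,3r)$ such that the current boundary meets $\partial B_\rho(x_j)$ transversally in length $\ell\le2m/r$. Then $C_0\ell^2\le C_1m^2/J$, so \eqref{room} holds. Apply Lemma \ref{clear}(1) to $B_\rho(x_j)$.

After step $j$ the boundary misses $B_{2r}(x_j)$. In each later step the new boundary lies within distance $2C_0m/r<r/J$ of the old one. So the final boundary misses every $B_r(x_j)$, and therefore lies in $N_h$.
\end{proof}

\subsection{Reducing the number of sheets}

\begin{lemma}\label{sheets}
Let $\Om$ be admissible, with $\partial\Om\subset N_h$. Then there is an admissible domain of the same class which agrees with $\Om$ outside $N_h$ and whose boundary is a (possibly empty) union of components of $S$.
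\end{lemma}

\begin{proof}
We work in one component of $N_h$ at a time and leave the others alone. In this proof $S$ denotes the corresponding sphere, and $\Si$ is the part of $\partial\Om$ in $S\times(-h,h)$. Let $\lambda'=\lambda-|\partial\Om\setminus\Si|$, so that $|\Si|<\lambda'$.

Choose a regular value $q$ of the projection $\Si\to S$ with the fewest preimages, and let $k=k(\Si)\ge0$ be their number. By Sard's theorem, $n_\Si\ge k$ almost everywhere. By Moser's theorem \cite{Mo} there is an area-preserving diffeomorphism from $S$ to a round sphere. Composing it with Lambert's equal-area projection, we identify $S\setminus\{q\}$, with its area form, with an open Euclidean disk. Let $p$ be the center of this disk. Let $E$ be a concentric closed disk, so large that $\Si$ consists of $k$ disjoint graphs over a neighborhood of $\overline{S\setminus E}$.

Let $\psi_t$ be the flow of a vector field on $S$ that equals $-x$ on $E$. Thus $\psi_t(x)=e^{-t}x$ for $x\in E$ and $t\ge0$. Put $\Si_t=(\psi_t\times\mathrm{id})(\Si)$. The function $n_\Si-k$ is nonnegative almost everywhere and vanishes outside $E$. Hence
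\begin{equation}\label{monotone}
k|S|\le A(\Si_t)=k|S|+e^{-2t}\int_E(n_\Si-k)\le A(\Si)\le|\Si|.
\end{equation}

Choose a ball $B=B_\rho(p)$ with $\rho\le r_0$ and $\overline B\subset N_h$. Take it so small that $S$ meets $\partial B$ transversally in length less than $7\rho$, and that
\begin{equation}\label{rho}
|\Si|+C_0(7k\rho)^2<\lambda'.
\end{equation}
Then fix $T\ge0$ with $\psi_T(E)\subset B$.

Define a surface $\Si'$ as follows. Discard the part of $\Si_T$ over $\psi_T(E)$, and extend the remaining $k$ graphs to disjoint graphs over all of $S$. If $k\ge2$, also join the top two graphs by a vertical tube around $p$, lying over $\psi_T(E)$. Then $\Si'$ is a disjoint union of spheres with $n_{\Si'}\le k$ almost everywhere, so
\begin{equation}\label{model}
A(\Si')\le k|S|\le|\Si|.
\end{equation}

Finally, take $\tau>0$ small. Squeeze $\Si$ to $P_\tau\Si$, and then follow $P_\tau\Si_t$ for $0\le t\le T$. This isotopy is admissible by Lemma \ref{squeeze}(2) and \eqref{monotone}. The surfaces $P_\tau\Si_T$ and $P_\tau\Si'$ agree outside the compact subset $\psi_T(E)\times[-\tau h,\tau h]$ of $B$. Near $\partial B$ they consist of $k$ graphs $C^1$-close to $S$, so they meet $\partial B$ transversally in length at most $7k\rho$. By \eqref{monotone}--\eqref{model}, both of the corresponding domains satisfy \eqref{room} when $\tau$ is small. Lemma \ref{clear}(2) now shows that replacing $\Si$ by $P_\tau\Si'$ does not change the class.

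If $k=0$, the new surface is empty. If $k=1$, it is a graph, and letting $\tau$ decrease to $0$ moves it to $S$ by an admissible isotopy. If $k\ge2$, then $k(P_\tau\Si')\le k-2$ because of the tube, and we conclude by induction on $k$.
\end{proof}

\subsection{Proof of Theorem \ref{interp}}
Let $C=2C_1$ and
\[
\lambda=\max\{|\partial\Om_a|,|\partial\Om_b|\}+Cm^2.
\]
Every $\Om_t$ satisfies \eqref{thin}, so $\Om_a$ and $\Om_b$ have the same type. By Lemmas \ref{hair} and \ref{sheets}, each has the class of a domain of that type bounded by components of $S$. There is only one such domain, so $[\Om_a]=[\Om_b]$. By Proposition \ref{class}(1), the two balls are joined by an admissible isotopy. \qed

\section{Index bounds}\label{sec:index}

\subsection{Compactness and generic metrics}
We use the following compactness theorem \cite[Theorem 1.1]{W}. If $g_j\to g$ smoothly, then closed embedded $g_j$-minimal surfaces of bounded area and genus subconverge to a smooth embedded $g$-minimal surface. The convergence is smooth, with finite multiplicity, away from finitely many points. Here is a standard consequence.

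\begin{lemma}\label{compact}
Let $g_j\to g$ smoothly, and let $V_j$ be $g_j$-configurations of bounded mass. After passing to a subsequence:
\begin{enumerate}
\item $V_j$ converges to a $g$-configuration $V$ as varifolds, and the supports converge in the Hausdorff sense;
\item $\ind(V)\le\liminf\ind(V_j)$;
\item if $\spt V$ is strictly stable, then so is $\spt V_j$ for large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the compactness theorem to the supports. The monotonicity formula bounds the number of components and their multiplicities, and it gives varifold and Hausdorff convergence. Each limit component $\Gamma$ is two-sided, as $M$ is a three-sphere. Hence $\Gamma$ with finitely many arbitrarily small disks removed is a smooth limit of graphs contained in the spheres of $V_j$. So $\Gamma$ has genus zero, which proves (1). Removing sufficiently small disks does not lower the index, so (2) follows as well.

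For (3), the implicit function theorem gives strictly stable $g_j$-minimal surfaces $S^j$ converging smoothly to $\spt V$. The expansion of $H$ in the proof of Lemma \ref{squeeze} holds around $S^j$ uniformly in $j$. So for large $j$, Lemma \ref{squeeze}(1) applies to $S^j$ in a fixed neighborhood of $\spt V$, and it gives $\spt V_j\subset S^j$.
\end{proof}

\begin{rmk}
In \cite{MN1,F} the upper index bound is formulated for the isotopy class of a single sweepout. Theorem \ref{upper} follows by applying it to sweepouts whose maximal areas tend to $W(g)$ and using Lemma \ref{compact}.
\end{rmk}

Call a metric \emph{generic} if it is bumpy and the areas of its closed connected embedded minimal surfaces are linearly independent over $\mathbb Z$. Such metrics are dense in the smooth topology \cite[Section 8]{MN2}; see also \cite[Proposition 5.1]{CL}. In a generic metric a configuration is determined by its mass.

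\subsection{The lower bound for generic metrics}

\begin{prop}\label{unstable}
If $g$ is generic, the unique configuration $V$ of mass $W=W(g)$ has an unstable component.
\end{prop}

\begin{proof}
Suppose not. Since $g$ is bumpy, $S=\spt V$ is strictly stable. Let $h$, $C$ and $m_0$ be as in Section \ref{sec:interp}. Choose a smooth function $f\colon M\to[0,1]$ that is $0$ on $N_{h/4}$ and $1$ outside $N_{h/2}$, and put $g_s=(1+sf)g$.

\smallskip
\noindent\emph{Claim: $W(g_s)=W$ for some $s>0$.}
\smallskip

Theorem \ref{ss} gives $g_s$-configurations $V_s$ of mass $W(g_s)$. Along a sequence $s\searrow0$ they converge, by Lemma \ref{compact}, to a $g$-configuration of mass $W$. This must be $V$. So $\spt V_s$ eventually lies in $N_{h/4}$, where $g_s=g$. By Lemma \ref{squeeze}(1), $V_s$ is then a combination of components of $S$ with integer coefficients. Since $V_s\to V$, eventually $V_s=V$. This proves the claim.

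\smallskip
Fix such an $s$. Choose $\eta\in(0,W)$ so small that $m=2\eta/s$ satisfies
\[
m\le m_0,\qquad Cm^2<\eta/2.
\]
By the claim there is a sweepout $\Si_t=\partial\Om_t$ whose $g_s$-areas are less than $W+\eta$. Measuring areas in $g$, we get
\[
|\Si_t|+s\,|\Si_t\setminus N_{h/2}|<W+\eta\quad\text{for all }t.
\]
In particular,
\begin{equation}\label{top}
|\Si_t|\ge W-\eta\quad\Longrightarrow\quad|\Si_t\setminus N_{h/2}|\le m.
\end{equation}

The compact set $\{t:|\Si_t|\ge W-\eta/2\}$ is covered by finitely many components $(a,b)$ of the open set $\{t:|\Si_t|>W-\eta\}$. For each of them, $0<a<b<1$ and $|\Si_a|=|\Si_b|=W-\eta$. By \eqref{top} and Theorem \ref{interp}, we can replace $\{\Om_t\}_{t\in[a,b]}$ by an isotopy between the same two balls with boundary areas less than
\[
W-\eta+Cm^2<W-\eta/2.
\]
Reparametrize near the junctions to make the new family smooth. It is a sweepout, since the balls near $t=0$ and $t=1$ have not changed. All its slices have area less than $W-\eta/2$, which contradicts the definition of $W$.
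\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $g$ be any metric, and take generic metrics $g_j\to g$. Let $V_j$ be the unique $g_j$-configuration of mass $W(g_j)$. It is a min-max limit by Theorem \ref{ss}. Its index is exactly one by Theorem \ref{upper} and Proposition \ref{unstable}.

By Lemma \ref{compact}, a subsequence converges to a $g$-configuration $V$ of mass $W(g)$ with $\ind(V)\le1$. By part (3) of that lemma, $\spt V$ is not strictly stable. That is, $\ind(V)+\nul(V)\ge1$.

It remains to check that $V$ is a min-max limit. Fix a metric for the varifold topology. For each $j$, choose a sweepout with $g_j$-areas at most $W(g_j)+1/j$ and with a slice within distance $1/j$ of $V_j$. Since $g_j\to g$, the maximal $g$-areas of these sweepouts tend to $W(g)$, and the chosen slices converge to $V$.

Finally, if $g$ is bumpy then $\nul(V)=0$, so $\ind(V)=1$. \qed

\begin{thebibliography}{MSY}

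\bibitem[CL]{CL} A. C.-P. Chu and Y. Li, \emph{Strong multiplicity one theorems and homological min-max theory}, arXiv:2309.07741.

\bibitem[CD]{CD} T. H. Colding and C. De Lellis, \emph{The min-max construction of minimal surfaces}, Surveys in Differential Geometry VIII (2003), 75--107.

\bibitem[DP]{DP} C. De Lellis and F. Pellandini, \emph{Genus bounds for minimal surfaces arising from min-max constructions}, J. Reine Angew. Math. 644 (2010), 47--99.

\bibitem[F]{F} G. Franz, \emph{Equivariant index bound for min-max free boundary minimal surfaces}, Calc. Var. Partial Differential Equations 62 (2023); arXiv:2110.01020.

\bibitem[H]{H} A. Hatcher, \emph{Notes on basic $3$-manifold topology}, lecture notes, Cornell University.

\bibitem[IMN]{IMN} K. Irie, F. C. Marques and A. Neves, \emph{Density of minimal hypersurfaces for generic metrics}, Ann. of Math. 187 (2018), 963--972.

\bibitem[K]{K} D. Ketover, \emph{Genus bounds for min-max minimal surfaces}, J. Differential Geom. 112 (2019), 555--590.

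\bibitem[KL]{KL} D. Ketover and Y. Liokumovich, \emph{On the existence of unstable minimal Heegaard surfaces}, arXiv:1709.09744.

\bibitem[KLS]{KLS} D. Ketover, Y. Liokumovich and A. Song, \emph{On the existence of minimal Heegaard surfaces}, arXiv:1911.07161.

\bibitem[LW]{LW} X. Li and Z. Wang, \emph{Existence of embedded minimal tori in three-spheres with positive Ricci curvature}, arXiv:2409.10391.

\bibitem[MN1]{MN1} F. C. Marques and A. Neves, \emph{Morse index and multiplicity of min-max minimal hypersurfaces}, Camb. J. Math. 4 (2016), 463--511.

\bibitem[MN2]{MN2} F. C. Marques and A. Neves, \emph{Morse index of multiplicity one min-max minimal hypersurfaces and topology}, Adv. Math. 378 (2021), 107527.

\bibitem[MSY]{MSY} W. Meeks, L. Simon and S.-T. Yau, \emph{Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature}, Ann. of Math. 116 (1982), 621--659.

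\bibitem[Mo]{Mo} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965), 286--294.

\bibitem[R]{R} D. Rolfsen, \emph{Knots and links}, Publish or Perish, 1976.

\bibitem[Sm]{Sm} F. Smith, \emph{On the existence of embedded minimal $2$-spheres in the $3$-sphere, endowed with an arbitrary Riemannian metric}, Ph.D. thesis, University of Melbourne, 1982.

\bibitem[So]{So} A. Song, \emph{Local min-max surfaces and strongly irreducible minimal Heegaard splittings}, arXiv:1706.01037.

\bibitem[WZ]{WZ} Z. Wang and X. Zhou, \emph{Existence of four minimal spheres in $S^3$ with a bumpy metric}, arXiv:2305.08755.

\bibitem[W]{W} B. White, \emph{On the compactness theorem for embedded minimal surfaces in $3$-manifolds with locally bounded area and genus}, Comm. Anal. Geom. 26 (2018); arXiv:1503.02190.

\end{thebibliography}

\end{document}
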